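\documentclass[english]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\br}{\bar\varrho}
\newcommand{\bp}{\bar p}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\de}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Sy}{\mathcal S}
\newcommand{\En}{\mathcal E}
\newcommand{\Di}{\mathcal D}
\newcommand{\Ck}{\mathcal C}
\newcommand{\Rr}{\mathcal R}
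\newcommand{\Vv}{\mathcal V}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Ko}{\mathcal K}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\hi}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\lp}{\preccurlyeq}
\newcommand{\tO}{\widetilde O}
\newcommand{\tv}{\tilde v}

\begin{document}

\title{\bf Finite time collision for the compressible fluid-rigid body interaction up to the monatomic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a smooth rigid body, for example a ball, moving freely in a bounded container filled with a viscous isentropic gas, with no-slip conditions on all boundaries. For every adiabatic exponent $\frac32<\gamma\le\frac53$ we construct smooth initial data with strictly positive density for which the body hits the wall in finite time and with nonzero speed. No external force acts, and the solution is smooth up to the collision. By weak-strong uniqueness, every finite energy weak solution with these data collides. Hence the no-collision property of incompressible fluids fails for a monatomic gas. The formal Reynolds number of the flow in the gap is unbounded. We control this flow by an energy inequality for a growing number of tangential derivatives, with analytic weights.
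\end{abstract}

\section{Introduction}

In this article we ask whether a smooth rigid body, surrounded by a viscous gas which sticks to all boundaries, can reach the wall of its container.

Let $\Omega\subset\R^3$ be a bounded domain, let $\B(t)\subset\Omega$ be the body and let $\F(t)=\Omega\setminus\overline{\B(t)}$. The density $\vr$ and the velocity $u$ of the gas satisfy
\begin{equation}\label{fluid}
\left\{
\begin{array}{cl}
\de_t\vr+\dv(\vr u)=0&\text{in }\F(t),\\
\de_t(\vr u)+\dv(\vr u\otimes u)+\nabla p-\dv\St(\nabla u)=0&\text{in }\F(t),\\
u=0&\text{on }\de\Omega,\\
u=\mathbf V+\mathbf w\times(x-\mathbf X)&\text{on }\de\B(t).
\end{array}\right.
\end{equation}
Here
\[
p=\vr^\gamma,\qquad \St(\nabla u)=\mu(\nabla u+\nabla u^T)+\lambda\dv u\,\mathbb I,\qquad\mu>0,\quad\mu+\lambda\ge0,
\]
and we write $\nu=2\mu+\lambda$. The body is homogeneous, with mass $m$, centre of mass $\mathbf X$ and inertia tensor $\mathbb J$. Its velocity $\mathbf V=\mathbf X'$ and its angular velocity $\mathbf w$ obey
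\begin{equation}\label{body}
m\mathbf V'=-\int_{\de\B(t)}(\St-p\mathbb I)\mathbf n\dd S,\qquad
(\mathbb J\mathbf w)'=-\int_{\de\B(t)}(x-\mathbf X)\times(\St-p\mathbb I)\mathbf n\dd S,
\end{equation}
where $\mathbf n$ points into the body.

\subsection{The weak formulation}

Extend $\vr$ and $u$ to $\B(t)$ by the density and the velocity of the body. Following Feireisl \cite{F}, a weak solution consists of $\vr\ge0$, $u\in L^2(0,T;W^{1,2}_0(\Omega))$ and an absolutely continuous rigid motion of the body such that
\begin{itemize}
\item $u$ agrees with the velocity of this motion on $\B(t)$;
\item the continuity equation and its renormalized form hold in the sense of distributions;
\item the momentum equation holds for test functions which are rigid near the body;
\item for almost all $\tau$, the sum of the energy $\int_\Omega(\frac12\vr|u|^2+\frac{\vr^\gamma}{\gamma-1})(\tau)\dd x$ and the dissipation $\int_0^\tau\int_\Omega\St(\nabla u):\nabla u\dd x\dd t$ does not exceed the initial energy.
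\end{itemize}
The following two results are known.

\begin{Theorem}[\cite{F}]\label{t1}
If $\gamma>\frac32$, then for all initial data of finite energy the problem \eqref{fluid}--\eqref{body} has a weak solution on any time interval, whether or not collisions occur.
\end{Theorem}

\begin{Theorem}[\cite{KNP}]\label{t2}
Let $\gamma>\frac32$. Suppose that \eqref{fluid}--\eqref{body} has a smooth solution on $[0,T]$ with positive density and with $\operatorname{dist}(\B(t),\de\Omega)>0$. Then every weak solution with the same initial data coincides with it on $[0,T]$.
\end{Theorem}

This is Theorem 1.3 of Kreml, Ne\v casov\'a and Piasecki \cite{KNP}, together with the remark following it. The smallness of the data assumed there serves only to provide the strong solution.

\subsection{Discussion and main result}

In an incompressible viscous fluid with no-slip conditions, a ball does not reach a flat wall in finite time. This paradox goes back to Cox and Brenner \cite{CB}. It was proved for the Navier--Stokes system by Hillairet \cite{H} in two dimensions and by Hillairet and Takahashi \cite{HT} in three. Contact becomes possible if the body is rough \cite{GH} or if the fluid slips \cite{GHW}.

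Formal lubrication theory suggests that compressibility alone can also lead to contact, see \cite{KS,GCK,BCC}. The rigorous results, however, still rely on roughness. Jin, Ne\v casov\'a, Oschmann and Roy \cite{JNOR} proved collision for a heavy body with a $C^{1,\alpha}$ tip, provided
\[
\gamma>3,\qquad\alpha<\min\Big\{\frac13,\frac{3(\gamma-3)}{4\gamma+3}\Big\}.
\]
Extensions are given in \cite{NO}. The case of a ball in a compressible fluid is described as out of reach in the survey \cite{O}. In particular, it was not known whether the distance condition in Theorem \ref{t2} can fail in finite time for a smooth body.

We work with bodies of revolution. Let
\begin{equation}\label{geo}
\begin{gathered}
\Omega=\{r\om:\ \om\in S^2,\ 0\le r<r_\Omega(\om)\},\qquad\B_*=\{r\om:\ \om\in S^2,\ 0\le r<r_*(\om)\},\\
r_\Omega,\ r_*\ \text{positive real analytic functions of }\om_3\in[-1,1],\qquad r_\Omega-r_*\asymp1-\om_3 .
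\end{gathered}
\end{equation}
Thus $\B_*$ touches $\de\Omega$ at one nondegenerate point. Any ball inside a larger ball is an example. Our main result reads as follows.

\begin{Theorem}\label{t3}
Let $\frac32<\gamma\le\frac53$ and let $\Omega$, $\B_*$ satisfy \eqref{geo}. Let $\mu>0$, $\mu+\lambda\ge0$, $m>0$, $V_0>0$ and $\alpha\in(0,V_0)$ be arbitrary. Then there are smooth initial data with strictly positive density and a time $T_c<\infty$ with the following properties.
\begin{itemize}
\item[(i)] The problem \eqref{fluid}--\eqref{body} has a $C^\infty$ solution on $[0,T_c)$, in which $\B(t)=\B_*-h(t)e_3$, $h(t)>0$, and
\[
\lim_{t\to T_c}h(t)=0,\qquad\Big|\lim_{t\to T_c}h'(t)+V_0\Big|\le\alpha .
\]
\item[(ii)] The density is bounded away from zero on $[0,T_c)$, and $\max\vr(t,\cdot)\asymp1/h(t)$.
\item[(iii)] Every weak solution with these data coincides with this solution on $[0,T_c)$. In particular, in every weak solution the body hits $\de\Omega$ at the time $T_c$ with nonzero speed.
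\end{itemize}
\end{Theorem}

\begin{Remark}
The range of $\gamma$ consists of all exponents covered by Theorem \ref{t1} up to $\frac53$, the largest exponent of a classical ideal gas. The data are special: the body starts near the wall and the total mass of the gas is small. The mechanism described below has finite energy exactly for $\gamma<2$. We do not settle the range $\frac53<\gamma<2$, and we make no claim for $\gamma\ge2$.
\end{Remark}

Let us explain the proof, at first formally. Let $H$ be the local width of the gap, so that $H\approx h$ on a disc of radius $\sqrt h$. The gas does not escape from the gap, it is compressed there. Thus $\vr\sim H^{-1}$, and the force on the body is of order $h^{1-\gamma}$, which is integrable in time.

The pressure gradient, however, drives a shear flow of speed $h^{3/2-\gamma}$. For $\gamma>\frac32$ its Reynolds number, also of order $h^{3/2-\gamma}$, is unbounded. Gronwall's lemma then loses a factor $\exp(Ch^{3/2-\gamma})$, and shear flows between no-slip walls are indeed unstable at high Reynolds number.

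We show that the shear costs only one tangential derivative. This loss is paid for by a radius of analyticity which shrinks faster than the gas moves, and this requires a radius of at least $h^{5/2-\gamma}$. On the other hand, sound waves crossing the gap are refracted, which limits the radius to $h^{\gamma/2}$. The two requirements are compatible for $\gamma\le\frac53$, and we use the radius $h^{5/6}$.

Several of the tools are borrowed. Shrinking radii of analyticity are used for boundary layers in \cite{SC}, and conormal derivatives in \cite{MR}. Time derivatives are used to control a stiff pressure in \cite{S}. Our corrector is a version of the good unknown of \cite{A,AWXY}, and the effective viscous flux is used as in \cite{Ho}.

Section \ref{s2} fixes the domain and Section \ref{s3} introduces the a priori assumptions. In Section \ref{s4} we prove that high derivatives grow at most like a power of $1/h$ which does not depend on their order. Section \ref{s5} improves the a priori assumptions, and Section \ref{s6} concludes.

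\section{Change of coordinates}\label{s2}

For small $h\ge0$ the boundary of $\B_*-he_3$ is an analytic graph $r=r_\B(h,\om)$. We set
\[
H=\tfrac13(r_\Omega^3-r_\B^3)\asymp h+1-\om_3,\qquad x=r\om,\qquad r=(r_\Omega^3-3yH)^{1/3},\qquad y\in[0,1].
\]
The wall is $y=0$, the body is $y=1$, and $\dd x=H\dd y\dd\om$. We denote by $\nabla_S$, $\dv_S$ the operators on $S^2$ at fixed $y$, and we put
\[
\phi=y(1-y),\qquad Y=\phi\,\de_y,\qquad R_k=(e_k\times\om)\cdot\nabla_S\quad(k=1,2,3).
\]
From now on $T$ denotes the time derivative at fixed $(\om,y)$. The fields $T$ and $Y$ commute with each other and with the $R_k$.

With $N=H\nabla y$ we have
\begin{equation}\label{grad}
\nabla=H^{-1}N\de_y+r^{-1}\nabla_S,\qquad N=-r^2\om+r^{-1}(r_\Omega^2\nabla_Sr_\Omega-y\nabla_SH).
\end{equation}
A vector field $U$ has the components $U^S=(U-(U\cdot\om)\om)/r$ and $U^y=N\cdot U/H$, and
\[
\dv U=\dv_0U+U^S\cdot\nabla_S\log H,\qquad\dv_0U:=\dv_SU^S+\de_yU^y .
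\]

A \emph{symbol} is a function $s(h,\om,y)$ such that, for every word $R^\alpha$ in the $R_k$,
\[
|\de_h^j\de_y^lR^\alpha s|\le C^{1+j+l+|\alpha|}(j+l+|\alpha|)!\,H^{-j-|\alpha|/2}.
\]
We denote this class by $\Sy$. By Cauchy's estimates, analytic functions belong to $\Sy$, those which are $O(h)$ at $\om=e_3$ belong to $H^{1/2}\Sy$, and $H^\beta\in H^\beta\Sy$.

Let $e=(e_3-\om_3\om)/r_\B$. Define the fields $\Theta$ and $\Psi$ by
\[
\Theta^S=(3y^2-2y)e,\qquad\Theta^y=y^2(1-y)\dv_Se,\qquad\Psi=-\de_hx+\Theta .
\]
Then $\dv_0\Theta=0$, $\Psi=0$ on the wall and $\Psi=e_3$ on the body. The fields $N$, $\nabla_Sx$ and $\Psi$ are analytic up to $h=0$. By axial symmetry,
\begin{equation}\label{small}
\begin{gathered}
N^S,\ \ \Theta^S,\ \ \de_yN,\ \ \de_y\nabla_Sx,\ \ \Psi\cdot\nabla_Sx,\ \ \de_y\Psi\cdot\nabla_Sx\ \in H^{1/2}\Sy,\\
\Delta y,\ \ \dv\St(\nabla\Psi)\ \in H^{-3/2}\Sy .
\end{gathered}
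\end{equation}
For the second line, note that $\nabla y$ and $\nabla\Psi$ are independent of $y$ modulo $H^{-1/2}\Sy$.

\subsection{The equations}

We look for solutions with $\B(t)=\B_*-h(t)e_3$ and $V=-h'$. For small $\ep>0$ we write
\[
\br=\ep/H,\qquad\bp=\br^\gamma,\qquad\vr=\br P^{1/\gamma},\qquad a=\frac1{\gamma P},\qquad u=V\Psi+v .
\]
Then $v=0$ on the boundary and
\[
D_t:=\de_t+u\cdot\nabla=T+b\cdot\nabla,\qquad b=v+V\Theta,\qquad b\cdot\nabla=b^S\cdot\nabla_S+(b^y/\phi)Y .
\]

The profile $P=1$, $v=0$, $h=h_0-V_0t$ solves the continuity equation. It solves the other equations with a force $f_0\in\nabla\bp+H^{-3/2}\Sy$ on the gas and a vertical force $g_0(h)$ on the body.

Let $\chi$ be a smooth cutoff with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\chi_0(t)=\chi(1+4V_0t/h_0)$. We apply the forces $\chi_0f_0$ and $\chi_0g_0$, and take the solution which equals the profile for $-h_0/V_0\le t\le0$. The forces vanish for $t\ge t_*=h_0/(4V_0)$. They serve only to produce compatible initial data at the time $t_*$.

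The system becomes
\begin{gather}
aD_tP+\dv_0v=0,\label{C}\\
\vr D_tu-\dv\St(\nabla u)+\bp\nabla P=\chi_0f_0-P\nabla\bp,\label{M}\\
mV'+\int_\F\vr D_tu\cdot\Psi\dd x=-\int_\F(\St(\nabla u)-p\mathbb I):\nabla\Psi\dd x+\chi_0g_1(h),\label{N}
\end{gather}
where $g_1=g_0+\int_\F f_0\cdot\Psi\dd x$. We have $|\de_h^jg_0|+|\de_h^jg_1|\le C_jh^{-2/3-j}$. The local theory for this system is recalled in the Appendix.

\subsection{Derivatives which commute with the pressure}

Let $I$ be a word in the letters $T,Y,R_1,R_2,R_3$ and let $\de^I$ be the corresponding operator. We use three modifications of $\de^I$, each defined letter by letter.
\begin{itemize}
\item $\Ko^I$ acts on scalars. It is $\de^I$ with $Y$ replaced by $Y+\phi'$.
\item $\Lo^I$ acts on the components $(U^S,U^y)$. The letter $T$ acts as $(T,T)$, the letter $Y$ as $(Y+\phi',Y)$, and $R_k$ as $(R_k-e_k\times,\,R_k)$.
\item $\Mo^I$ acts on the components $\bp^{-1}(U\cdot\nabla_Sx,\,U\cdot\de_yx)$. The letters $T$ and $R_k$ act as before, and $Y$ acts as $(Y,Y+\phi')$.
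\end{itemize}
Since $\de_yY=(Y+\phi')\de_y$ and rotations commute with $\nabla_S$ and $\dv_S$, we have
\begin{equation}\label{exact}
\dv_0\Lo^IU=\Ko^I\dv_0U,\qquad\Mo^I(\bp\nabla f)=\bp\nabla\de^If,\qquad(\Lo^IU)^y=\de^IU^y .
\end{equation}
In Cartesian components, $\Lo^I$ and $\Mo^I$ are sums of two operators of the form
\begin{equation}\label{form}
U\mapsto H^\beta s_1\Big(\de^I+\sum_{I'}c_{I'}\de^{I'}\Big)(H^{-\beta}s_2U).
\end{equation}
Here $s_1,s_2\in\Sy$, and the two products $s_1s_2$ add up to the identity. The $c_{I'}$ are analytic and independent of $t$, and $I'$ arises from $I$ by deleting letters other than $T$.

\section{Function classes and a priori assumptions}\label{s3}

We fix $\theta=10^{-2}$, $\delta=10^{-3}$ and a small absolute constant $\eta>0$. We set $\eta'=\eta/4$ and $\ep=h_0^\eta$. A large integer $K$ is chosen in Section \ref{s51}, and $h_0$ is chosen last.

Let $h_1\in(0,h_0)$ be arbitrary, and let $n_*$ be an integer which is large compared with $K$ and $h_1^{-1/3}$. We work on a time interval on which $h\ge h_1$, with the following conventions.
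\begin{itemize}
\item Constants in $\ls$ may depend on $K$, but not on $h_0$, $h_1$, $n_*$.
\item $o(1)$ tends to zero as $h_0\to0$, uniformly in $t$, $h_1$, $n_*$.
\item $A\lp B$ means $A\ls h^{-C\eta}B$ with an absolute constant $C$. This absorbs negative powers of $\ep$. We take $\eta$ so small that every such factor is at most $h^{-\delta/10}$.
\end{itemize}

We use the weights
\[
p_*=\bp+\frac1h,\qquad c^2=\frac{\bp}{\br},\qquad c_*^2=\frac{p_*}{\br},\qquad\Lambda=h^{\theta-1},\qquad\sigma=\Lambda(H+h^{4/5}).
\]
From $h\ls H\ls1$ and $\frac32<\gamma\le\frac53$ we obtain
\begin{equation}\label{num}
\begin{gathered}
H^{-1/4}+(H/h)^{1/2}\lp c_*\lp H^{-1/3}+(H/h)^{1/2},\qquad h^{-1/6}\lp c_*\lp h^{-5/6}\sqrt H,\\
h^{5/3}p_*=o(1),\qquad(\sigma/H)^2\lp h^{2\theta-1}p_*,\\
\sigma/H\ls\Lambda\ \text{ if }H\ge h^{4/5},\qquad\sigma\lp h^\theta c\ \text{ if }H\ls h^{4/5}.
\end{gathered}
\end{equation}

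\subsection{Norms}

Let $I$ be a word with $j$ letters $T$, $l$ letters $Y$ and $i$ letters $R_k$. We put
\[
z_I=h^{(1+\eta)j+2\eta(l+i)}H^{i/2},\qquad Z_I=z_I\,h^{-\eta'\log_2(1+|I|)} .
\]

The letter $J$ denotes a word in $Y,R_1,R_2,R_3$ of length $n\le n_*$. If it has $i$ letters $R_k$, we put
\[
f_J=\frac{h^{n/3+i/2}}{n!}\de^Jf,\qquad|f|_n^2=\sum_{|J|=n}|f_J|^2,\qquad\|f\|_n=\big\||f|_n\big\|_{L^2(0,1)} .
\]
For vector fields this is applied to the Cartesian components. With $D=(Y,\sqrt hR_1,\sqrt hR_2,\sqrt hR_3)$ we have
\begin{equation}\label{tail}
\begin{gathered}
|fg|_n\le\sum_{k\le n}|f|_k|g|_{n-k},\qquad(n+1)|f|_{n+1}=h^{1/3}|Df|_n=h^{1/3}\Big(\sum_{|J|=n}|Df_J|^2\Big)^{1/2},\\
Tf_J=(Tf)_J-d_Jf_J,\qquad d_J=\Big(\frac n3+\frac i2\Big)\frac Vh .
\end{gathered}
\end{equation}
Moreover $Yf_J=(Yf)_J$, while $R_kf_J-(R_kf)_J$ has $\ell^2$ norm $\ls n|f|_n$.

Let $\kappa_n=(n+1)^{-2}$. For a weight $A(t,\om)$ we write $f\in O(A)$ if
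\begin{equation}\label{low}
z_I|\de^If|_n\ls A\,\kappa_n\,h^{\eta'\min\{|I|,1\}}\qquad\text{for }|I|\le 2K/3,\ n\le n_* .
\end{equation}
We write $f\in\tO(A)$ if this holds with $\lp$. Derivatives of $f$ satisfy \eqref{low} in a slightly smaller range of $|I|$. This is harmless, because we never use \eqref{low} for $|I|>K/2+20$.

The high norms are the sequences
\[
\hi f_n=\sum_{|I|\le K}Z_I\|\de^If\|_n ,
\]
which are functions of $(t,\om)$. We write $\hi f'$ for the same sum over $|I|\le K-1$, and $\Vv=\sum_{j\le K}Z_{T^j}|V^{(j)}|$.

We usually omit the index $n$. In an inequality between sequences, the right-hand side is understood to be convolved with $\kappa$, and a quantity independent of $n$ stands for its product with $\kappa_n$. This convolution is bounded on $\ell^2$, on $\ell^2$ with the weights $(n+1)^{\pm1}$, and on $\kappa\ell^\infty$.

If $f\in O(A)$ and $g\in O(B)$, then
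\begin{equation}\label{prod}
fg\in O(AB),\qquad\hi{fg}\ls A\hi g+B\hi f .
\end{equation}
Indeed, in each term of the Leibniz formula one factor carries at most half of the letters of $I$, and we estimate it by \eqref{low}. If it carries at least one letter, the gain $h^{\eta'}$ compensates the quotient of the logarithmic factors in $Z_I$.

If $f$ vanishes at $y=0,1$, so do all its derivatives $\de^J\de^If$. Hardy's inequality then bounds $f/\phi$ by $\de_yf$ in each of these norms. The operator
\[
\Pi f=\int_0^yf\dd y'-y\int_0^1f\dd y'
\]
is also bounded in them. This is because it commutes with $T$ and $R_k$, and $Y\Pi f=\phi\,(f-\int_0^1f)$.

\subsection{A priori assumptions}

We introduce the tangential velocity, the normal velocity and the shear,
\[
\tv=v\cdot\nabla_Sx,\qquad w=N\cdot v=Hv^y,\qquad\Sigma=\de_yv-|N|^{-2}(N\cdot\de_yv)N .
\]
Note that $\Sigma^y=0$. Until the end of Section \ref{s5} we assume that, with the constant $1$ in \eqref{low},
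\begin{gather}
v\in O(h^\theta c_*),\qquad\tv\in O(h^{-\delta}H^{3/2-\gamma}),\qquad\de_yv\in O(\sigma),\label{B1}\\
\de_yv^y,\ TP,\ V'\in O(\Lambda),\qquad YP\in O\big(h^\theta(h\bp)^{-1/2}\big),\label{B2}\\
\|\Sigma\|_{L^2(0,1)}\le\ep h^{-1/6}\qquad\text{wherever }H\le2h^{4/5}.\label{B3}
\end{gather}
For $t\le0$ all these functions vanish.

The weight $\Lambda$ is integrable in time, and the weights in \eqref{low} are nonincreasing in time up to a constant factor. Integrating \eqref{B2} we therefore get $V=V_0+o(1)$. We also get that $P-1$ and its first two derivatives along $Y$ and $\sqrt HR_k$ belong to $O(h_0^{\theta/2})$.

Next, $v^S$ is a combination of $\tv$ and $\sqrt Hw$ with coefficients in $\Sy$. Using \eqref{small} and \eqref{num} we find
\begin{equation}\label{cons}
\begin{gathered}
YP\in O\big(h_0^{\theta/2}(hp_*)^{-1/2}\big),\qquad b^S\in O\big(h^{-\delta}H^{3/2-\gamma}+h^\theta\sqrt Hc_*\big),\\
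h^{-1/2}b^S,\ \ b^y/\phi,\ \ \dv v,\ \ \nabla_Su\ \in\tO(\Lambda),\qquad D_tu\in\tO(\Lambda c_*),\\
v\in O(\sigma),\qquad\nabla u\in O(\sigma/H),\qquad\de_yu-\Sigma\in O(1+H\Lambda).
\end{gathered}
\end{equation}

A \emph{coefficient} is a function $sP^\beta$ with $s\in\Sy$ and $\beta\in\R$. We put $\fq=\hi P+1+\Vv h/H$.

\begin{Lemma}\label{l31}
Let $s$ be a symbol and let $k$ be a coefficient.
\begin{itemize}
\item[(i)] The function $k$ and its first two derivatives along $Y$ and $\sqrt HR_j$ belong to $O(1)$, and $Tk\in O(H^{-1}+\Lambda)$. Moreover,
\[
\hi s\ls1+\Vv h/H,\qquad\hi{Ts}\ls\fq/h,\qquad\hi k\ls\fq .
\]
\item[(ii)] Let $\mathcal A$ be one of $\de^I,\Ko^I,\Lo^I,\Mo^I$ with $|I|\le K$. If $f\in O(A)$ and $Tg\in O(A)$, then
\begin{align}
Z_I\|\mathcal A(kf)-k\de^If\|&\ls h^{\eta/2}\hi f'+A\fq,\label{com1}\\
Z_I\|\mathcal A(kTg)-k\de^ITg\|&\ls(H^{-1}+h^{\eta/2-1})\hi g+A\fq .\label{com2}
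\end{align}
The term $H^{-1}$ is absent if $k$ is a power of $P$ and $\mathcal A$ is $\de^I$ or $\Ko^I$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We have $Ts=-V\de_hs$, so each letter $T$ falling on a symbol gives the factor $h^{1+\eta}V/H$. Every other letter gives $h^{2\eta}$. The claims for $s$ follow by induction from \eqref{prod}. For $P^\beta$ we use \eqref{prod} in the binomial series in $P-1$.

(ii) We expand \eqref{form} by the Leibniz formula. If more than half of the letters fall on the coefficient, we obtain $A\fq$. Otherwise at least one letter falls on the coefficient or is deleted. By (i), a letter $Y$ or $R_j$ gains $h^{2\eta}$, and a letter $T$ gains $h^{1+\eta}(H^{-1}+\Lambda)\ls h^\eta$. This proves \eqref{com1}.

In \eqref{com2} the additional derivative $T$ on $g$ costs $h^{-1-\eta}$. If exactly one letter leaves $g$, the length of the word acting on $g$ is still $|I|$, so the logarithmic factor is unchanged. Further letters are treated as in \eqref{prod}. The term $H^{-1}$ comes only from the time derivative of a symbol.
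\end{proof}

\section{Energy inequality}\label{s4}

For $|I|\le K$ we put
\[
W=\Lo^Iv,\qquad Q=\de^IP,\qquad U=W+\beta\Psi,
\]
where $\beta=V^{(j)}$ if $I=T^j$ with $j\ge0$, and $\beta=0$ otherwise. The field $W$ vanishes on the boundary, and so does $U_J$ for $n\ge1$. We define
\begin{align*}
\En&=\sum_{I,J}\int_\F Z_I^2\big(\vr|U_J|^2+ap_*Q_J^2\big)\dd x+\sum_IZ_I^2m\beta^2,&
\Di&=\sum_{I,J}\int_\F Z_I^2|\nabla W_J|^2\dd x,\\
\Ck&=\sum_{I,J}\frac nh\int_\F Z_I^2\big(\vr|U_J|^2+ap_*Q_J^2\big)\dd x,&
\Rr&=\Di+\Ck+\En/h .
\end{align*}

\begin{Proposition}\label{p41}
There is $C$, independent of $K$, such that $\En(t)+\int_0^t\Di\dd t'\ls h(t)^{-C}$.
\end{Proposition}

We measure all error terms by the sequences
\[
\fe=\sum_IZ_I\|W\|+c_*\fq+\Vv,\qquad\fd=\sum_IZ_I\|\nabla W\|+\frac{\sigma\fq+\Vv}H .
\]
From \eqref{com1}, Hardy's inequality and \eqref{num} we get
\begin{equation}\label{ed}
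\begin{gathered}
\hi u+\hi v+\hi{b^S}+H\hi{b^y}\ls\min\{\fe,H\fd\},\qquad\hi{\nabla u}+\hi{b^y/\phi}\ls\fd,\\
\sum_n\int_\F\br\,\fe_n^2\dd x\ls\En,\qquad\sum_n\int_\F\Big(\frac{\sigma\fq+\Vv}H\Big)_n^2\dd x=o(1)\frac\En h,\qquad\sum_n\int_\F\fd_n^2\dd x\ls\Rr .
\end{gathered}
\end{equation}

A family of vector fields indexed by $(I,J)$ is called \emph{admissible} if it can be written as $F^0+(\phi H)^{-1}F^1+\dv F^2$ with
\[
\sum_{I,J}\int_\F Z_I^2\Big(\frac{h|F^0|^2}{(n+1)\br}+|F^1|^2+|F^2|^2\Big)\dd x=o(1)\Rr .
\]
A family of scalars $G$ is called admissible if
\[
\sum_{I,J}\int_\F Z_I^2\frac{hp_*G^2}{n+1}\dd x=o(1)\Rr .
\]

\begin{Lemma}\label{l41}
We have
\begin{gather}
\vr D_tU+\vr W^y\Sigma-\dv\St(\nabla W)+\bp\nabla Q=F,\qquad D_tQ+\gamma P\dv W=G,\label{sysI}\\
m\beta'+\int_\F\vr D_tU\cdot\Psi\dd x=g\qquad\text{if }I=T^j,\label{sysB}
\end{gather}
where $(F_J)$ and $(G_J)$ are admissible and $hZ_I^2g^2=o(1)\Rr$.
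\end{Lemma}

\begin{proof}
\emph{The continuity equation.} We apply $\Ko^I$ to \eqref{C} and use \eqref{exact} and Lemma \ref{l31}. In the commutator with $b\cdot\nabla$, the terms with at most half of the letters on $b$ are $\lp\Lambda\fq$. In the other terms, $\hi{b^S}$ multiplies $\nabla_SP\in O(H^{-1/2})$ and $\hi{b^y/\phi}$ multiplies $YP$. The difference $\dv W-\dv_0W$ is bounded by $H^{-1/2}\fe$. Hence
\[
Z_I\|G\|\ls h^{\eta/2-1}\fq+H^{-1/2}\fe+o(1)(hp_*)^{-1/2}\fd .
\]
This is admissible by \eqref{num} and \eqref{ed}. The same estimates, inserted in $v^y=-\Pi(\dv_Sv^S+aD_tP)$, give
\begin{equation}\label{hydro}
\hi{v^y}'\lp\fq/h+H^{-1/2}\fe+(hp_*)^{-1/2}\fd .
\end{equation}

\emph{The convective term.} Put
\[
\fr=h^{\eta/2-1}\fe+\fd+h^{\theta/2}(h\br)^{-1/2}\fd .
\]
A term bounded by $\br\,\fr$ is admissible. The first and the third part are of type $F^0$, and $\br\,\fd=\ep\fd/H$ is of type $F^1$. We claim that
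\begin{equation}\label{conv}
Z_I\|\de^I(b\cdot\nabla u)-b\cdot\nabla\de^Iu-W^y\Sigma\|+\hi{b\cdot\nabla u}'\ls\fr .
\end{equation}
The terms with at most half of the letters on $b$ are $\lp\Lambda\fe$. The same holds for the terms with the high derivatives on $b^S$ or on $V\Theta^y$. By \eqref{cons}, the terms in which a high derivative of $v^y$ multiplies a derivative of $\de_yu-\Sigma$ are $\ls(1+H\Lambda)\hi{v^y}\ls\fd+\Lambda\fe$.

There remain the products of derivatives of $v^y$ and of $\Sigma$. The one with all letters on $v^y$ is $W^y\Sigma$. The others are $\ls\sigma\hi{v^y}'$, and so is $W^y\Sigma$ itself if $|I|<K$. Where $H\ge h^{4/5}$ we have $\sigma\hi{v^y}'\ls\Lambda\fe$. Elsewhere \eqref{hydro} and $\sigma\lp h^\theta c$ give
\[
\sigma\hi{v^y}'\lp\Lambda\fe+h^\theta(h\br)^{-1/2}\fd .
\]
This proves \eqref{conv}.

\emph{The inertial term.} Lemma \ref{l31}, \eqref{cons} and \eqref{conv} show that $\Mo^I(\vr D_tu)-\vr\,\de^ID_tu$ is bounded by $\br\,\fr$. Here we use $H^{-1}\hi u\ls\fd$.

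It remains to replace $\de^Iu$ by $U$. By \eqref{form}, $TW-\Lo^ITv$ consists of terms in which $T$ falls on a symbol. These are $\ls H^{-1}\hi v+h^{\theta-1}c_*\fq\ls\fr$. The differences $\Lo^ITv-\de^ITv$ and $\de^I(V'\Psi)-\beta'\Psi$ are covered by \eqref{com2}. Finally $\hi{VT\Psi}\ls1+\Vv$, and $b\cdot\nabla(\de^Iu-U)$ is $\lp\Lambda\fe$. Altogether,
\[
Z_I\|\Mo^I(\vr D_tu)-\vr D_tU-\vr W^y\Sigma\|\ls\br\,\fr .
\]

\emph{The viscous term.} By \eqref{grad}, each of the systems $\nabla$ and $(H^{-1}\de_y,R_1,R_2,R_3)$ is a combination of the other with coefficients in $\Sy$. Commuting $\de^I$ with $\de_y$ or $R_k$ reproduces these operators, with fewer letters and with coefficients independent of $t$. We move the symbols of \eqref{form} under the divergence and apply \eqref{com1}. This gives
\[
\Mo^I\dv\St(\nabla u)-\dv\St(\nabla W)=H^{-1}F^1+\dv F^2,\qquad Z_I\|F^i\|\ls h^{\eta/2}\fd+\frac{\sigma\fq+\Vv}H ,
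\]
which is admissible.

\emph{The pressure.} The term $\bp\nabla P$ commutes exactly, by \eqref{exact}. The right-hand side of \eqref{M} contributes $\bp H^{-1/2}\fq+H^{-3/2}\fq$. The first part is $\lp\br h^{-5/6}\fe$ and the second is of type $F^1$.

\emph{The body.} We differentiate \eqref{N} $j$ times, using $\dd x=H\dd y\dd\om$. The inertial commutators are those above. Now we bound all terms containing $\Sigma$ or $H^{-1}$ by $(\sigma/H)\fe$. Thus
\[
Z_I|g|\ls\int_\F\Big[\br\Big(h^{\eta/2-1}+\frac\sigma H\Big)\fe_0+\frac{\fd_0+\bp\fq_0}H\Big]\dd x+h^{-2/3}(1+\Vv).
\]
We conclude by the Cauchy--Schwarz inequality, since
\[
\int_\F\br\frac{\sigma^2}{H^2}\dd x\ls\Lambda^2,\qquad\int_\F\frac{\dd x}{H^2}\ls|\log h|,\qquad\int_\F\frac\bp{H^2}\dd x\ls h^{-5/3}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{l42}
With admissible families $F^{(J)}$ and $G^{(J)}$ we have
\begin{gather}
\vr(D_t+d_J)U_J+\vr(W_J)^y\Sigma-\dv\St(\nabla W_J)+\bp\nabla Q_J=F^{(J)},\label{J1}\\
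(D_t+d_J)Q_J+\gamma P\dv W_J=G^{(J)}.\label{J2}
\end{gather}
\end{Lemma}

\begin{proof}
We divide the first equation of \eqref{sysI} by $\vr$, apply $f\mapsto f_J$ to both equations, and multiply the first one by $\vr$ again.

By \eqref{cons}, $b\cdot\nabla$ is a combination of the fields $D$ with coefficients in $\tO(\Lambda)$. So \eqref{tail} bounds $(b\cdot\nabla f)_J-b\cdot\nabla f_J$ by
\begin{equation}\label{trtail}
h^{-C\eta}\Lambda\sum_{l\le n}\kappa_l(n-l+1)|f|_{n-l}.
\end{equation}
This is admissible because $\Ck\le\Rr$. In the shear term, any letter falling on $\Sigma\otimes N/H$ gives a factor $\lp h^{1/3}\sigma/H\ls\Lambda$.

Let $k$ be a coefficient. Expanding in iterated commutators and using \eqref{grad}, we get
\begin{equation}\label{gradtail}
(k\nabla f)_J=k\nabla f_J+\sum_{|J'|<n}k_{J,J'}\nabla f_{J'} .
\end{equation}
For $|J'|=n-l$, the matrices $(k_{J,J'})$ and $(\phi H\nabla k_{J,J'})$ have $\ell^2$ operator norm $\ls h^{1/3}\kappa_l$. This follows from \eqref{tail} and Lemma \ref{l31}(i). No factor $h^{-C\eta}$ is lost here, because two derivatives of $k$ belong to $O(1)$.

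We write $k'\dv F=\dv(k'F)-F\nabla k'$ for each such matrix $k'$. Then \eqref{gradtail} shows that $\vr(F/\vr)_J$ is admissible. It also gives the following commutators.
\begin{itemize}
\item The viscous term gives $F^1,F^2$ of size $h^{1/3}|\nabla W|$.
\item The pressure gradient gives $F^1,F^2$ of size $h^{1/3}\bp|Q|$.
\item The term $\gamma P\dv W$ gives $G$ of size $h^{1/3}|\nabla W|$.
\end{itemize}
The first is clearly admissible. The other two are admissible because $h^{5/3}p_*=o(1)$. Here the restriction $\gamma\le\frac53$ is essential.
\end{proof}

The shear term in \eqref{J1} has the relative size $\sigma/H$, which is much larger than $1/h$ near the point of contact. We remove it by the corrector
\[
B_J=\zeta_n\,\Sigma\,\Pi(aQ_J),\qquad\zeta_n=\chi\Big(\frac H{h^{4/5}}\Big)\chi\Big(\frac{(n+1)H}{h^{2/3}}\Big).
\]
It vanishes on the boundary and $(B_J)^y=0$. Since $\zeta_{n_*}=0$, we may use the level $n+1$ when estimating it.

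\begin{Lemma}\label{l43}
In $L^2(0,1)$ we have $\|B_J\|\lp h^\theta c\|Q_J\|$ and $\|B_J\|\ls\ep h^{-1/6}\|Q_J\|$. Moreover,
\[
\sum_{I,J}\int_\F Z_I^2|\nabla B_J|^2\dd x=o(1)\Rr,
\]
and $\vr E_J$ is admissible of type $F^0$, where $E_J=D_tB_J+\zeta_n(W_J)^y\Sigma$.
\end{Lemma}

\begin{proof}
The first two bounds follow from \eqref{num} and \eqref{B3}.

In $\nabla B_J$ we write $\de_y\Sigma\,\Pi(aQ_J)=Y\Sigma\;\Pi(aQ_J)/\phi$ and use Hardy's inequality. All terms are then $\lp(\sigma/H)\|Q_J\|$, except the one containing $\nabla_SQ_J$. By \eqref{tail} and \eqref{B3}, the square of this term is
\[
\ls h^{-1/3}(n+1)^2h^{-5/3}\|Q\|_{n+1}^2\ls\frac{h^{-1/3}}{H\bp}\cdot\frac{n+1}h\,\bp\|Q\|^2_{n+1}
\]
on the support of $\zeta_n$. There $h^{-1/3}/(H\bp)\lp h^{-1/3}H^{1/2}\ls h^{1/15}$.

Next, $(W_J)^y=\Pi\,\de_y(W_J)^y$. Equation \eqref{J2} therefore gives
\begin{align*}
E_J={}&-\zeta_n\Sigma\,\Pi\big(\dv_S(W_J)^S+(W_J)^S\cdot\nabla_S\log H\big)+\zeta_n\Sigma\,\Pi\big(aG^{(J)}-ad_JQ_J\big)\\
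&+D_t(\zeta_n\Sigma)\,\Pi(aQ_J)+\zeta_n\Sigma\,\big(D_t\Pi(aQ_J)-\Pi(aD_tQ_J)\big).
\end{align*}
By \eqref{B3} and \eqref{tail}, the first term is
\[
\ls\ep(n+1)h^{-1}\|W\|_{n+1}+h^{-2/3}\|W\|_n .
\]
The second and the third are $\lp h^\theta c\,\big(\|G^{(J)}\|+(n+1)h^{-1}\|Q_J\|\big)$.

In the last term, $T$ commutes with $\Pi$. The part $b^y\de_y$ gives $\Lambda\|Q_J\|$ after an integration by parts. The part $b^S\cdot\nabla_S$ gives $h^{-\delta}(n+1)h^{-1}\|Q\|_{n+1}$, because $|b^S|\lp h^{-1/6-\delta}$ on the support of $\zeta_n$. Both are multiplied by $\sigma\lp h^\theta c$. As $\delta<\theta$, all four terms are admissible after multiplication by $\vr$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p41}]
We rewrite \eqref{J1} as
\begin{equation}\label{J3}
\vr D_t(U_J-B_J)+\vr d_JU_J-\dv\St(\nabla W_J)+\bp\nabla Q_J=F^{(J)}-\vr E_J-(1-\zeta_n)\vr(W_J)^y\Sigma .
\end{equation}
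In \eqref{sysB} we replace $U$ by $U-B_\emptyset$. This adds to $g$ the term $\int_\F\vr(\zeta_0W^y\Sigma-E_\emptyset)\cdot\Psi\dd x$, which obeys the same bound as $g$.

Let $\varphi_J=U_J-B_J$ for $n\ge1$ and $\varphi_\emptyset=W-B_\emptyset$. These fields vanish on the boundary, and
\[
\sum_{I,J}\int_\F Z_I^2\Big(\frac{n+1}h\vr|\varphi_J|^2+|\nabla\varphi_J|^2\Big)\dd x\ls\Rr .
\]
We multiply \eqref{J3} by $Z_I^2\varphi_J$, \eqref{J2} by $Z_I^2ap_*Q_J$ and \eqref{sysB} by $Z_I^2\beta$. Then we integrate and sum. By Hardy's inequality, the admissible terms and $g$ contribute $o(1)\Rr$.

\emph{Time derivatives.} They give $\frac12\widetilde\En'$, where $\widetilde\En$ is $\En$ with $U_J$ replaced by $U_J-B_J$. By Lemma \ref{l43}, $\widetilde\En=(1+o(1))\En$. The derivatives of the weights satisfy
\[
D_t\log Z_I\le o(1)/h,\qquad|D_t\log(ap_*/\vr)|\le C/h,
\]
with $C$ independent of $K$. For the first inequality, note that the power of $h$ in $Z_I$ is nonnegative and that $H$ decreases near the point of contact.

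\emph{Good terms.} The terms with $d_J$ give at least $\frac17V_0\Ck-o(1)\Rr$. The viscous term gives at least $\mu\Di-o(1)\Rr$. Here we use Lemma \ref{l43} and $|\nabla\log Z_I|\ls H^{-1/2}$.

\emph{The pressure.} We have
\[
\int_\F Z_I^2\big(\bp\nabla Q_J\cdot W_J+p_*Q_J\dv W_J\big)\dd x=\int_\F\Big(\frac{Z_I^2}hQ_J\dv W_J-Q_JW_J\cdot\nabla(Z_I^2\bp)\Big)\dd x .
\]
Since $p_*\ge1/h$, the first term is bounded by $\frac\mu4\Di+C\En/h$, with $C$ independent of $K$. The second term is $\lp h^{-5/6}\En$, and so is the contribution of the part $\beta\Psi_J$ of $\varphi_J$. Finally $B_J\cdot\nabla Q_J=(B_J)^S\cdot\nabla_SQ_J$. So the corrector contributes
\[
\ls\ep\sum_{I,n}\frac{n+1}h\int_\F Z_I^2\bp\|Q\|_n\|Q\|_{n+1}\dd x=o(1)\Rr .
\]

\emph{The remaining shear.} Where $H\ge h^{4/5}$, the last term of \eqref{J3} is $\ls\br\Lambda|W_J|$. At the other points where $\zeta_n\ne1$, we have $(n+1)H\ge h^{2/3}$ and hence $\br h^{-1/3}\le(n+1)/h$. We use \eqref{B3} and $\sup_y|(W_J)^y|\ls\|\nabla W_J\|$, and get
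\[
\int_0^1\vr|(W_J)^y\Sigma\cdot\varphi_J|\dd y\ls\ep\br h^{-1/6}\|\nabla W_J\|\|\varphi_J\|\ls\ep\|\nabla W_J\|^2+\ep\frac{n+1}h\br\|\varphi_J\|^2 .
\]
Both contributions are $o(1)\Rr$.

For small $h_0$ we arrive at $\widetilde\En'+\mu\Di\le C\widetilde\En/h$, with $C$ independent of $K$. Since $-h'\ge V_0/2$ and $\En(0)\ls h_0^{-1}$, Gronwall's lemma finishes the proof.
\end{proof}

\section{Pointwise estimates}\label{s5}

\subsection{High derivatives}\label{s51}

In this subsection $C$ denotes exponents which are independent of $K$. Let
\[
[f]_n=\sum_{|I|\le K-10}Z_I\sup_y|\de^If|_n .
\]
The rule \eqref{prod} and Lemma \ref{l31} hold for this norm with the same proofs.

\begin{Lemma}\label{l51}
We have $[P]_n+[v]_n+[\nabla v]_n\ls h^{-C}\kappa_n$ and $\Vv\ls h^{-C}$.
\end{Lemma}

\begin{proof}
The bound for $\Vv$ is contained in Proposition \ref{p41}. Let $\Gamma=\nu\dv u-p$ and $\xi=\curl u$. Then
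\begin{equation}\label{flux}
\nabla\Gamma-\mu\curl\xi=\vr D_tu-\chi_0f_0,\qquad\dv\xi=0 .
\end{equation}
By \eqref{grad}, these equations determine $N\de_y\Gamma-\mu N\times\de_y\xi$ and $N\cdot\de_y\xi$. Hence they express $\de_y\Gamma$ and $\de_y\xi$ in terms of $\vr D_tu$, $f_0$ and the derivatives $R_k$ of $\nabla u$ and $p$. Proposition \ref{p41} therefore gives
\[
\int_0^t\int_{S^2}\sum_n\big(\hi{v}_n+\hi{\nabla v}_n+\hi\Gamma_n+\hi{\de_y\Gamma}_n'+\hi{\de_y\xi}_n'\big)^2\dd\om\dd t'\ls h^{-C}.
\]
We apply the Sobolev inequality with one derivative in $t$, two in $\om$ and one in $y$. By \eqref{tail}, moving a letter from $J$ into $I$ gains a factor $1/n$ and costs a fixed power of $h$. This absorbs $d_J$ and provides $\kappa_n$. We obtain
\[
[\Gamma]_n+[\xi]_n+[v]_n+[\nabla_Sv]_n\ls h^{-C}\kappa_n .
\]

Equation \eqref{C} can be written as
\begin{equation}\label{ode}
aD_tP+\frac\bp\nu P=\widetilde\Gamma:=-\frac\Gamma\nu+v^S\cdot\nabla_S\log H+V\dv\Psi .
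\end{equation}
Moreover $\de_yv^y=\bp P/\nu-\widetilde\Gamma-\dv_Sv^S$. Thus, with $X(t)=\sup_{\om,n}[P]_n/\kappa_n$,
\[
[\widetilde\Gamma]_n\ls h^{-C}\kappa_n,\qquad[b^y/\phi]_n\ls(\bp X+h^{-C})\kappa_n .
\]
We apply $\de^I$ to \eqref{ode}, divide by $a$, and apply $f\mapsto f_J$. The commutators are estimated as in Lemma \ref{l41} and \eqref{trtail}. The norm $[b^y/\phi]$ multiplies $YP$, which is small. The commutators with $\bp$ gain $h^{\eta/2}$ or $h^{1/3}$, and the high norm of $\bp$ involves only $\Vv$. Hence
\[
\Big(D_t+d_J+\frac{\gamma p}\nu\Big)Q_J=G^{(J)},\qquad Z_I\Big(\sum_{|J|=n}|G^{(J)}|^2\Big)^{1/2}\ls\Big[o(1)\Big(\bp+\frac{n+1}h\Big)X+h^{-C}\Big]\kappa_n .
\]
After multiplication by $h^CZ_I$, the damping coefficient is $\gtrsim\bp+(n+1)/h$. The maximum principle along trajectories gives
\[
\sup_{t'\le t}h^CX\ls1+o(1)\sup_{t'\le t}h^CX,
\]
so $X\ls h^{-C}$. Finally, $\nabla u$ is a combination of $\dv u=(\Gamma+p)/\nu$, $\xi$ and $\nabla_Su$ with coefficients in $\Sy$.
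\end{proof}

We now use the logarithmic factor in $Z_I$. Let $f$ be one of the functions in \eqref{B1}--\eqref{B2}, or one of
\[
w,\qquad\tv/\phi,\qquad P-\bar P,\qquad\text{where }\bar P=\int_0^1P\dd y .
\]
By Lemma \ref{l51},
\[
z_I|\de^If|_n\ls h^{-C+\eta'\log_2(1+|I|)}\kappa_n\qquad\text{for }|I|\le K-12 .
\]
Since $C$ does not depend on $K$, we can choose $k_*$ with $\eta'\log_2k_*\ge C+10$, and then fix $K=6k_*+600$. Moving $k_*$ letters from $J$ into $I$ if necessary, we get
\begin{equation}\label{tiny}
z_I|\de^If|_n\ls h^{10}\kappa_n\qquad\text{if }|I|+n\ge2k_*,\quad|I|\le K-12 .
\end{equation}

\begin{Lemma}\label{l52}
Let $A\ge h^5$ be a weight which changes by a bounded factor when $h$ and $H$ do. If $f$ is as above and $|f|\ls A$, then
\[
z_I|\de^If|_n\ls A\kappa_n\qquad\text{for }|I|\le K-12,\ n\le n_* .
\]
It is enough to know $|f|\ls A$ in the cell defined below. Similarly, $\|w\|_{L^2(0,1)}\ls A$ implies $\|Tw\|_{L^2(0,1)}\ls h^{-1-\eta}A$.
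\end{Lemma}

\begin{proof}
Consider the cell, backward in time, with sides $h^{1+\eta}$ in $t$, $h^{2\eta}\sqrt H$ in $\om$, and $h^{2\eta}$ in $\log\frac y{1-y}$. The weights $h$, $H$, $\phi$ are constant on it up to bounded factors. After rescaling the cell to unit size, the operators $z_I\de^I$ generate the usual $C^k$ norms. We interpolate between the order $0$ and the order $2k_*$, where \eqref{tiny} applies. The last claim is the same argument in the variable $t$, with values in $L^2(0,1)$.
\end{proof}

It therefore suffices to improve \eqref{B1}--\eqref{B3} without derivatives.

\subsection{The equations across the gap}

From now on $\om$ is fixed and $\|\cdot\|$ is the norm of $L^2(0,1)$. We put
\[
D_1=T+v^y\de_y,\qquad\ell=\sup_y\big(|\de_yv^y|+|TP|\big).
\]

\begin{Lemma}\label{l53}
We have
\begin{align}
aD_1P+H^{-1}\de_yw&=g,&|g|&\lp h^{-\delta}H^{1-\gamma}+c_*\lp h^{-2/3-\delta},\label{c1}\\
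\frac{\vr H}{|N|^2}D_1w-\frac\nu H\de_y^2w+\bp\,\de_yP&=f_\perp,&|f_\perp|&\lp h^{-\delta}\Lambda,\label{c2}\\
\vr H^2T\tv-\mu|N|^2\de_y^2\tv&=f_\parallel,&|f_\parallel|&\ls H^{3/2}\bp+f_*,\label{c3}
\end{align}
where $f_*\lp\sqrt H\sigma+h^{-\delta}H^{5/2-\gamma}(\ell+h^{-2/3-\delta})$.
\end{Lemma}

\begin{proof}
Equation \eqref{c1} follows from \eqref{C} and the bound for $b^S$ in \eqref{cons}. For the other two equations we multiply \eqref{M} by $HN/|N|^2$ and by $H^2\nabla_Sx$.

\emph{Viscous terms.} By \eqref{grad}, \eqref{small} and \eqref{B1}, the following identities hold modulo $\tO(\sigma H^{-3/2})$:
\[
N\cdot\Delta v=N\cdot\nabla\dv v=\frac{|N|^2}{H^2}\de_y^2w,\qquad\Delta v\cdot\nabla_Sx=\frac{|N|^2}{H^2}\de_y^2\tv,\qquad\nabla_S\dv v=0 .
\]
The terms $\dv\St(\nabla\Psi)$ and $f_0-\nabla\bp$ also belong to this class. The resulting errors are $\sigma/\sqrt H\ls\Lambda$ in \eqref{c2} and $\sqrt H\sigma$ in \eqref{c3}.

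\emph{Pressure terms.} They contribute $H\bp\ls\Lambda$ to $f_\perp$ and $H^{3/2}\bp$ to $f_\parallel$.

\emph{Inertial terms in \eqref{c2}.} They carry the bounded factor $\vr H$. We have $|D_t(V\Psi)|\ls\Lambda$. Using $|w|\ls\min\{H\Lambda,h^\theta c_*\}$ and $c_*^2\lp1/h$, we also have
\[
|(D_t-D_1)w|\lp h^{-\delta}\Lambda,\qquad|v\cdot D_tN|\ls|v|^2+\Lambda+\min\{\Lambda\sqrt H|v|,\,|v|^2/\sqrt H\}\lp\Lambda .
\]
In the minimum we use the first entry if $H\le h^{1/2}$, and the second otherwise.

\emph{Inertial terms in \eqref{c3}.} They carry the factor $\vr H^2\ls H$. By \eqref{small}, $H|D_t(V\Psi)\cdot\nabla_Sx|\ls\sqrt H\sigma$. Next,
\[
\vr H^2|v\cdot D_t\nabla_Sx|\ls\vr H^{3/2}|v|(1+|v|)\ls H^{3/2}h^{2\theta}p_*\ls H^{3/2}\bp+\sqrt H\sigma .
\]
Finally $|b\cdot\nabla\tv|\lp(\ell+h^{-2/3-\delta})h^{-\delta}H^{3/2-\gamma}$.
\end{proof}

\subsection{The normal velocity and the pressure}

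\begin{Lemma}\label{l54}
Let $M=h^{-\delta}\min\{h^{-1},\ h^{-3/4}H^{-1/4}+h^{-1/2}H^{-2/3}\}$. Then
\[
\|w\|\lp h^{-\delta},\qquad\bp\,\osc_yP\lp M,\qquad\ell\lp h^{-2/3-\delta}+\frac M{1+h\bp}.
\]
\end{Lemma}

\begin{proof}
Given $t$, define $t_1$ by $h(t_1)=\min\{h_0,\,h(t)+H(t,\om)\}$. On $[t_1,t]$ the weights $H$, $\bp$, $c$ are constant up to bounded factors, and $t-t_1\ls H$. Either $t_1=0$, or $h(t_1)\asymp H$.

\emph{Energy.} Let $P_1=P-P(t_1,\om,\frac12)$ and $e_1=\|w\|+c\|P_1\|$. If $t_1=0$, then $e_1(t_1)=0$. Otherwise \eqref{B2} gives
\[
e_1(t_1)\ls H\Lambda(t_1)+c\sup_y|YP(t_1)|\lp1 .
\]
We multiply \eqref{c2} by $w$ and \eqref{c1} by $H\bp P_1$, and integrate in $y$. The pressure terms cancel and the viscous term has the good sign. Moving $D_1$ onto the coefficients gives the rate $\Lambda+H^{-1}$, whose integral over $[t_1,t]$ is bounded. Hence
\begin{equation}\label{e1}
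e_1(t)\ls e_1(t_1)+\int_{t_1}^t\big(\ep^{-1}\|f_\perp\|+c\|g\|\big)\dd t'\lp1+h^{-\delta}H^{(5-3\gamma)/2}\ls h^{-\delta}.
\end{equation}

\emph{The flux.} The function $\Gamma_0=\nu H^{-1}\de_yw-\bp(P-\bar P)$ has mean zero. By \eqref{e1} and Lemma \ref{l52}, $\|D_1w\|\lp h^{-1-\delta}$. So \eqref{c2} gives $\|\de_y\Gamma_0\|\lp h^{-1-\delta}$. Moreover,
\[
\|\Gamma_0\|^2=-\frac\nu H\int_0^1w\,\de_y\Gamma_0\dd y-\bp\int_0^1(P-\bar P)\Gamma_0\dd y .
\]
Since $\bp/c\ls H^{-4/3}$, this gives $\|\Gamma_0\|\lp h^{-\delta}\big((hH)^{-1/2}+H^{-4/3}\big)$. Therefore
\[
\sup_y|\Gamma_0|\ls\|\Gamma_0\|^{1/2}\|\de_y\Gamma_0\|^{1/2}\lp M .
\]

\emph{The oscillation.} With $q=\gamma^{-1}\log P$, equation \eqref{c1} reads
\[
\nu D_1q+\bp(P-\bar P)=\nu g-\Gamma_0 .
\]
We evaluate this at a maximum and at a minimum of $q$, and subtract. For some $c_0>0$ we get
\[
\frac{\rm d}{{\rm d}t}\osc q+c_0\,\bp\osc q\lp M .
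\]
The definition of $\Gamma_0$ and \eqref{B2} give $\bp\osc q(t_1)\lp h^{-\delta}/H\ls M(t)$. Also $M\ls M(t)$ on $[t_1,t]$. Thus $\bp\osc P\lp M$.

\emph{The rates.} The definition of $\Gamma_0$ and \eqref{c1} now give $\ell\lp M$. On the other hand, Lemma \ref{l52} gives $|T(P-\bar P)|\lp M/(h\bp)$. Integrating \eqref{c1} in $y$ yields
\[
T\bar P=\gamma\int_0^1Pg\dd y-(\gamma-1)\int_0^1(P-\bar P)\de_yv^y\dd y .
\]
So $|TP|\lp h^{-2/3-\delta}+M/(h\bp)$. The same bound follows for $\de_yv^y=g-aTP-a(v^y/\phi)YP$, because the last term is $o(1)\sup_y|\de_yv^y|$.
\end{proof}

If $H\ge h^{7/10}$, then $M\ls h^{-29/30-\delta}$. If $H\le h^{7/10}$, then $(h\bp)^{-1}\lp h^{1/20}$. In both cases
\begin{equation}\label{imp1}
\ell\lp h^{-29/30-\delta}\le h^{0.02}\Lambda .
\end{equation}

By Lemma \ref{l52} we have $|YP|\lp\min\{1,M/\bp\}$. For $H\le h^{7/10}$ this is $\lp h^{1/40-\delta}(h\bp)^{-1/2}$. For $H\ge h^{7/10}$ it is $\lp(M/\bp)^{1/2}\ls h^{1/60-\delta}(h\bp)^{-1/2}$. Thus
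\begin{equation}\label{imp2}
|YP|\lp h^{0.005}\,h^\theta(h\bp)^{-1/2}.
\end{equation}

Finally, a geometric mean of the two lower bounds in \eqref{num} gives $(H/h)^{1/3}\lp h^{1/18}c_*$. Hence
\begin{equation}\label{imp3}
|w|\ls\|w\|^{2/3}\sup_y|\de_yw|^{1/3}\lp h^{-\delta}(H/h)^{1/3}\lp h^{1/18-\delta}c_* .
\end{equation}

\subsection{The tangential velocity}

\begin{Lemma}\label{l55}
We have
\[
|\tv|\ls H^{3/2-\gamma},\qquad|\de_y\tv|\lp h^{0.02}\sigma .
\]
Where $H\le2h^{4/5}$, we also have $\|\de_y\tv\|\ls\ep^\gamma h^{-1/6}+h^{-3\delta}$.
\end{Lemma}

\begin{proof}
We apply the maximum principle to each component of \eqref{c3}. The supersolution is a constant multiple of
\[
\phi\sup_{t'\le t}(H^{3/2}\bp)+\int_0^t\frac{f_*}{\ep H}\dd t' .
\]
Since $f_*/H\lp h^{-\delta}\Lambda H^{3/2-\gamma}$, the first claim follows.

By Lemma \ref{l54}, $\ell\lp h^{-\delta}(h^{-2/3}+H^\gamma h^{-2})$. Therefore
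\begin{equation}\label{fstar}
f_*\lp\sqrt H\sigma+h^{-2\delta}\big(H^{5/6}h^{-2/3}+H^{5/2}h^{-2}\big).
\end{equation}
Note that a condition $H\ls h^\beta$ with $\beta<1$ at the time $t$ implies the same condition at all earlier times.

If $H\ls h^{7/10}$, then \eqref{fstar} gives
\[
|f_\parallel|\ls Hh^{-0.97}+h^{-0.17}=h^{0.02}\sigma .
\]
This weight is nondecreasing in time up to a constant factor. So the maximum principle gives $|\tv|\ls h^{0.02}\sigma\phi$. Lemma \ref{l52}, applied to $\tv/\phi$, yields $|\de_y\tv|\lp h^{0.02}\sigma$.

If $H\ge h^{7/10}$, then \eqref{c3} and $|T\tv|\lp H^{-1/6}/h$ give $|\de_y^2\tv|\lp h^{-\delta}H^{5/6}/h$. Interpolating with $|\tv|\ls H^{-1/6}$, we get
\[
|\de_y\tv|\lp h^{-\delta}H^{1/3}h^{-1/2}\le Hh^{-29/30-\delta}\le h^{0.02}\sigma .
\]

If $H\ls h^{4/5}$, then \eqref{fstar} gives $|f_\parallel|\ls\ep^\gamma h^{-1/6}+h^{-3\delta}$. We divide \eqref{c3} by $\vr H^2$ and multiply by $-\de_y^2\tv$. For some $c_0>0$ this yields
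\[
\frac{\rm d}{{\rm d}t}\|\de_y\tv\|^2+\frac{c_0}{\ep H}\|\de_y^2\tv\|^2\ls\frac{\|f_\parallel\|^2}{\ep H}.
\]
Since $\|\de_y\tv\|\le\|\de_y^2\tv\|$, we obtain $\|\de_y\tv\|\ls\sup_{t'\le t}\|f_\parallel\|$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s6}

We first check that all a priori assumptions have been improved.

By \eqref{num}, $H^{3/2-\gamma}\lp h^{1/12}c_*$. To see this, compare with $c$ for $H\le h^{1/2}$ and with $(H/h)^{1/2}$ otherwise. So \eqref{imp3} and Lemma \ref{l55} give
\[
|v|\lp h^{0.04}h^\theta c_* .
\]

Next, by \eqref{small},
\[
|\Sigma|\ls|\de_y\tv|+\sqrt H|v|,\qquad|\de_yv|\ls|\de_y\tv|+H\ell+\sqrt H|v|,\qquad\sqrt H|v|\ls1+Hh^{-1/2}.
\]
Hence $|\de_yv|\lp h^{0.02}\sigma$. Also \eqref{B3} holds with the factor $o(1)$, because $\gamma>1$ and $\ep=h_0^\eta$.

Newton's law in the form \eqref{body}, with the force $\chi_0g_0$, gives
\[
|V'|\ls\int_{S^2}\sup_y(p+|\nabla u|)\dd\om+h^{-2/3}\lp h^{0.02}\Lambda .
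\]

Together with \eqref{imp1}, \eqref{imp2} and the first bound of Lemma \ref{l55}, this shows that every function in \eqref{B1}--\eqref{B2} is bounded by $h^{\delta/2}$ times its weight, up to a constant. By Lemma \ref{l52}, these assumptions hold with the constant $C_Kh_0^{\delta/2-\eta'}$ in \eqref{low}. For $h_0$ small, independently of $h_1$ and $n_*$, all of \eqref{B1}--\eqref{B3} therefore hold with the constant $\frac12$.

The assumptions involve finitely many derivatives of a smooth solution, and they are trivially true for $t\le0$. By continuity, they hold as long as the solution exists and $h\ge h_1$. By the Appendix, the solution then exists until $h=h_1$.

Since $h_1$ was arbitrary, the solution is smooth until $h=0$. This happens at a finite time, because $V=V_0+o(1)$. The derivative $V'$ is integrable, so $V$ has a limit at that time. For small $h_0$, the limit differs from $V_0$ by at most $\alpha$.

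The forces vanish for $t\ge t_*$, and $h(t_*)\ge h_0/2$. We take the state at the time $t_*$ as the initial data and shift the time. The solution is invariant under rotations about the axis and under reflections in planes containing it. So the horizontal force and the torque vanish, and we have a solution of \eqref{fluid}--\eqref{body} with $\mathbf w=0$. This proves (i). Since $\vr=(1+o(1))\ep/H$, we also get (ii).

Finally, we apply Theorem \ref{t2} on $[0,T']$ for each $T'<T_c$. Every weak solution with these data coincides with our solution on $[0,T_c)$. The position of the body in a weak solution is continuous in time, so the body touches $\de\Omega$ at the time $T_c$. This proves (iii) and Theorem \ref{t3}.\qed

\section{Appendix}

Here we recall the classical local theory, in the form used in Section \ref{s6}. See \cite{Ta} for a fixed domain and \cite{BG,HMTT} for moving bodies.

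In Lagrangian coordinates the domain is fixed, and the density is the initial density divided by the Jacobian. The velocity solves a parabolic system with the Dirichlet data $0$ and $V(t)e_3$. By the Schauder estimates \cite{So}, the velocity belongs to $C^{2+\beta,1+\beta/2}$ if $V\in C^{1+\beta/2}$. Newton's law returns a function $V\in C^{1+(1+\beta)/2}$, which is more regular.

The contraction principle therefore gives a unique solution on a short time interval. Its length depends on the norm of $(\vr,u)$ in $C^{1+\beta}\times C^{2+\beta}$ and on positive lower bounds for $\vr$ and $h$. Our forces are smooth, and the solution is smooth for $t\le0$. So all compatibility conditions hold, and differentiation of the equations shows that the solution is $C^\infty$ as long as it exists. By uniqueness, it has the symmetries of the problem.

It remains to see that this norm stays bounded while $h\ge h_1$. By \eqref{B1}--\eqref{B2}, the density is bounded below. Also $P$, $u$, $\nabla u$ are bounded together with their derivatives $\de^I$ for $|I|\le20$. We call such derivatives conormal.

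By \eqref{flux}, $\de_y\Gamma$ and $\de_y\xi$ are bounded together with their conormal derivatives. Differentiating \eqref{ode} in $y$ gives a linear transport equation for $\de_yP$, whose coefficients and source are bounded in the same sense. So $\de_yP$ is bounded with its conormal derivatives, and hence so is $\de_y\nabla u$. Repeating the argument once bounds $\de_y^2P$ and $\de_y^2\nabla u$. Thus $(\vr,u)$ is bounded in $C^2\times C^3$, and the solution can be continued.

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu, T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, J. Amer. Math. Soc. 28 (2015).

\bibitem{A} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).

\bibitem{BCC} N. J. Balmforth, C. J. Cawthorn, R. V. Craster, Contact in a viscous fluid. Part 2. A compressible fluid and an elastic solid, J. Fluid Mech. 646 (2010).

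\bibitem{BG} M. Boulakia, S. Guerrero, A regularity result for a solid-fluid system associated to the compressible Navier--Stokes equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{CB} R. G. Cox, H. Brenner, The slow motion of a sphere through a viscous fluid towards a plane surface II, Chem. Eng. Sci. 22 (1967).

\bibitem{F} E. Feireisl, On the motion of rigid bodies in a viscous compressible fluid, Arch. Ration. Mech. Anal. 167 (2003).

\bibitem{GH} D. G\'erard-Varet, M. Hillairet, Regularity issues in the problem of fluid structure interaction, Arch. Ration. Mech. Anal. 195 (2010).

\bibitem{GHW} D. G\'erard-Varet, M. Hillairet, C. Wang, The influence of boundary conditions on the contact problem in a 3D Navier--Stokes flow, J. Math. Pures Appl. 103 (2015).

\bibitem{GCK} A. Gopinath, S. B. Chen, D. L. Koch, Lubrication flows between spherical particles colliding in a compressible non-continuum gas, J. Fluid Mech. 344 (1997).

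\bibitem{HMTT} B. H. Haak, D. Maity, T. Takahashi, M. Tucsnak, Mathematical analysis of the motion of a rigid body in a compressible Navier--Stokes--Fourier fluid, Math. Nachr. 292 (2019).

\bibitem{H} M. Hillairet, Lack of collision between solid bodies in a 2D incompressible viscous flow, Comm. Partial Differential Equations 32 (2007).

\bibitem{HT} M. Hillairet, T. Takahashi, Collisions in three-dimensional fluid structure interaction problems, SIAM J. Math. Anal. 40 (2009).

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995).

\bibitem{JNOR} B. J. Jin, \v S. Ne\v casov\'a, F. Oschmann, A. Roy, Collision/No-collision results of a solid body with its container in a 3D compressible viscous fluid, arXiv:2210.04698.

\bibitem{KNP} O. Kreml, \v S. Ne\v casov\'a, T. Piasecki, Weak-strong uniqueness for the compressible fluid-rigid body interaction, J. Differential Equations 268 (2020), arXiv:1905.10137.

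\bibitem{KS} H. K. Kyt\"omaa, P. J. Schmid, On the collision of rigid spheres in a weakly compressible fluid, Phys. Fluids A 4 (1992).

\bibitem{MR} N. Masmoudi, F. Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, Arch. Ration. Mech. Anal. 203 (2012).

\bibitem{NO} \v S. Ne\v casov\'a, F. Oschmann, A collision result for both non-Newtonian and heat conducting Newtonian compressible fluids, arXiv:2308.11378.

\bibitem{O} F. Oschmann, To collide, or not to collide, that is the question -- a survey, arXiv:2408.00010.

\bibitem{SC} M. Sammartino, R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space I, II, Comm. Math. Phys. 192 (1998).

\bibitem{S} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, Comm. Math. Phys. 104 (1986).

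\bibitem{So} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, Trudy Mat. Inst. Steklov. 83 (1965).

\bibitem{Ta} A. Tani, On the first initial-boundary value problem of compressible viscous fluid motion, Publ. Res. Inst. Math. Sci. 13 (1977).

\end{thebibliography}

\end{document}
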